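\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathtools}
\usepackage{thm-restate}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{On large $\alpha$-critical and $(k,\ell)$-stable graphs of small deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The deficiency of a graph $G$ is $|V(G)|-2\alpha(G)$. A graph is $\alpha$-critical if deleting any edge increases its independence number, and $(k,\ell)$-stable if deleting any $k$ vertices decreases its independence number by at most $\ell$. Lov\'asz's finite basis theorem bounds the order of a connected $\alpha$-critical graph of minimum degree at least three in terms of its deficiency $d$, and an example of Sur\'anyi from 1973 has $\Omega(d^2)$ vertices of degree at least three. We show that the growth is not quadratic: such graphs can have $d^{3-o(1)}$ vertices, and the basis has at least $2^{d^{3-o(1)}}$ members. By the same method we construct $n$-vertex $(2\ell+3,\ell)$-stable graphs with independence number $n/2-O(\sqrt{n/\log n})$. The case $\ell=0$ gives a negative answer to a question of Liu, Song and Wang [arXiv:2404.01639]. We also construct, for all $n>k$, an $n$-vertex $(k,0)$-stable graph with independence number at least $n/2-3k^2\sqrt n$. For fixed $k$, this improves the error term of order $n/\sqrt{\log n}$ in a construction of Alon.
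\end{abstract}

\section{Introduction}

Graphs and digraphs in this paper are finite and have no loops or parallel edges, and logarithms are natural. For a graph $G$, we write $V(G)$ for its vertex set and $\alpha(G)$ for its independence number. The \textit{deficiency} of $G$ is $d(G):=|V(G)|-2\alpha(G)$. We let $[n]:=\{1,\ldots,n\}$. We study how large a graph of given deficiency can be if its independence number is robust under deleting vertices, or if it changes whenever an edge is deleted.

For integers $k>\ell\ge0$, a graph $G$ is \textit{$(k,\ell)$-stable} if $\alpha(G-Z)\ge\alpha(G)-\ell$ for each set $Z$ of $k$ vertices. Thus $G$ is $(k,0)$-stable exactly when no $k$ vertices meet all its maximum independent sets. Dong and Wu~\cite{DW22} introduced this notion in connection with the Erd\H{o}s--Rogers function, and proved the following.

\begin{theorem}[\cite{DW22}]\label{thm:DW}
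If $G$ is a $(k,\ell)$-stable graph on $n$ vertices, then $\alpha(G)\le\floor*{(n-k+1)/2}+\ell$.
\end{theorem}

They asked for the largest independence number of an $n$-vertex $(k,\ell)$-stable graph. For $n>k$, we write this number as
\[\frac n2-f_{k,\ell}(n).\]
Dong and Luo~\cite{DL25} showed that, for $k\ge3$ and $\ell=0$, equality in Theorem~\ref{thm:DW} forces $n\le k+6$; see also \cite{XYG26}. Liu, Song and Wang~\cite{LSW24} found where the behavior of $f_{k,\ell}$ changes. Long odd cycles are $(2\ell+2,\ell)$-stable, whereas $f_{k,\ell}(n)\to\infty$ for all fixed $k\ge2\ell+3$.

As for constructions, Dong and Wu~\cite{DW22} gave $(3,0)$-stable circulant graphs with independence number $n/2-O(\sqrt n)$, and remarked that a variant is $(4,0)$-stable. For arbitrary fixed $k$, Alon~\cite{Alo21} gave $(k,0)$-stable graphs with independence number $n/2-\Theta(n/\sqrt{\log n})$. Liu, Song and Wang asked whether the square root is a general barrier.

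\begin{question}[\cite{LSW24}]\label{q:LSW}
Let $k\ge3\ell+3$. Is $f_{k,\ell}(n)=\Omega(\sqrt n)$?
\end{question}

The case $\ell=0$ of our first theorem answers Question~\ref{q:LSW} in the negative.

\begin{restatable}{theorem}{thmlog}\label{thm:log}
For every integer $\ell\ge0$ there is a constant $C_\ell$ such that, for all sufficiently large $n$, some $(2\ell+3,\ell)$-stable graph $G$ on $n$ vertices satisfies
\[\alpha(G)\ge\frac n2-C_\ell\sqrt{\frac n{\log n}}.\]
\end{restatable}

Next we show that $f_{k,\ell}(n)=O(\sqrt n)$ for all fixed $k$ and $\ell$. It suffices to treat $\ell=0$. The construction is explicit and needs no preparation, so we give it at once.

\begin{theorem}\label{thm:allk}
For all integers $n>k\ge1$, some $(k,0)$-stable graph $G$ on $n$ vertices satisfies
\[\alpha(G)\ge\frac n2-3k^2\sqrt n.\]
\end{theorem}

\begin{proof}
For an integer $h\ge2k$, define a graph $G_h$ as follows. For $i,j\in[h]$, take two adjacent vertices $x_{ij}^-$ and $x_{ij}^+$. For $a\in[k]$ and $i,j\in[h]$, take pairwise disjoint independent sets $A_{a,i}$ and $B_{a,j}$, each consisting of $k$ new vertices. Join every vertex of $A_{a,i}$ to $x^-_{ij}$ for all $j$, and every vertex of $B_{a,j}$ to $x^+_{ij}$ for all $i$. Make two distinct sets $A_{a,i}$ and $A_{a',i'}$ complete to each other if $a=a'$ or $i=i'$, and do the same for the sets $B_{a,j}$. Then $G_h$ has $n_h:=2h^2+2k^2h$ vertices.

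Suppose that an independent set $I$ meets $u$ of the sets $A_{a,i}$ and $v$ of the sets $B_{a,j}$. These $u$ sets have distinct first indices and distinct second indices, and so do these $v$ sets. Hence $u,v\le k$, and there are $uv$ pairs $(i,j)$ for which $I$ contains neither $x^-_{ij}$ nor $x^+_{ij}$. It follows that
\[|I|\le h^2-uv+k(u+v)=h^2+k^2-(k-u)(k-v)\le h^2+k^2.\]

Now let $Z$ be a set of $k$ vertices. Let $R_0$ be the set of all $i$ such that $Z$ contains $x^-_{ij}$ or $x^+_{ij}$ for some $j$. At most $k-|R_0|$ of the sets $A_{a,i}$ meet $Z$. We choose distinct $i_1,\ldots,i_k\in[h]$ such that $R:=\{i_1,\ldots,i_k\}$ contains $R_0$ and $A_{a,i_a}\cap Z=\emptyset$ for all $a$. First assign an index $a$ to each element of $R_0$ in turn; at each step at most $(|R_0|-1)+(k-|R_0|)<k$ indices are unavailable. Then choose $i_a$ for each remaining index $a$; at each step at most $(k-1)+k<h$ values are unavailable. In the same way, choose a $k$-set $R'=\{j_1,\ldots,j_k\}$ that contains the second index of every vertex $x^\pm_{ij}\in Z$, with $B_{a,j_a}\cap Z=\emptyset$ for all $a$. Then
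\[\bigcup_{a\in[k]}\left(A_{a,i_a}\cup B_{a,j_a}\right)\ \cup\ \{x^-_{ij}: i\notin R\}\ \cup\ \{x^+_{ij}: i\in R,\ j\notin R'\}\]
is an independent set of size $h^2+k^2$ that avoids $Z$. Thus $G_h$ is $(k,0)$-stable and $\alpha(G_h)=h^2+k^2$.

If $n<36k^4$, then $K_n$ satisfies the theorem. Otherwise $n\ge n_{2k}+k+1$, and we let $h\ge 2k$ be maximum with $n_h\le n-k-1$. Let $G$ be the disjoint union of $G_h$ and a clique on $n-n_h\ge k+1$ vertices. Then $G$ is $(k,0)$-stable. Since $n\le n_{h+1}+k$ and $2k\le h\le\sqrt{n/2}$,
\[\frac n2-\alpha(G)\le\frac{n_{h+1}+k}2-(h^2+k^2+1)=(k^2+2)h+\frac k2\le3k^2\sqrt n.\qedhere\]
\end{proof}

The lower bounds on $f_{k,\ell}$ in \cite{DL25,LSW24} come from the theory of $\alpha$-critical graphs. A graph $G$ is \textit{$\alpha$-critical} if $\alpha(G-e)>\alpha(G)$ for all its edges $e$. The finite basis theorem of Lov\'asz~\cite{Lov78} says that the connected $\alpha$-critical graphs of a given deficiency arise from finitely many graphs by replacing edges with paths of odd length. Any such basis must contain all the connected $\alpha$-critical graphs of that deficiency with minimum degree at least three. For these, Lov\'asz proved the following bound.

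\begin{theorem}[\cite{Lov19}]\label{thm:Lov}
A connected $\alpha$-critical graph of deficiency $d\ge2$ and minimum degree at least three has at most $2^{3d^2}$ vertices.
\end{theorem}

In the other direction, Sur\'anyi~\cite{Sur73} found $\alpha$-critical graphs of deficiency $d$ with $\Omega(d^2)$ vertices of degree at least three. This is the lower bound recorded in \cite{LSW24}, and we know of no earlier improvement. Our main result gains almost a full factor of $d$. It also shows that no fixed minimum degree restores a quadratic bound.

\begin{restatable}{theorem}{thmcubic}\label{thm:cubic}
Let $\delta\ge3$ be an integer, and put $\gamma=3$ if $\delta=3$ and $\gamma=5/2$ if $\delta\ge4$. There is a constant $c_\delta$ such that, for all sufficiently large $d$, some connected $\alpha$-critical graph of minimum degree $\delta$ and deficiency $d$ has at least $d^{\gamma}e^{-c_\delta\sqrt{\log d}}$ vertices.
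\end{restatable}

The construction is flexible enough to bound the number of graphs in the basis as well.

\begin{restatable}{theorem}{thmcount}\label{thm:count}
There are at least $2^{d^{3-o(1)}}$ pairwise non-isomorphic connected $\alpha$-critical graphs of minimum degree three and deficiency $d$.
\end{restatable}

\noindent{\bf Remark.} Every $(k,0)$-stable graph has an $\alpha$-critical spanning subgraph with the same deficiency and with minimum degree at least $k$. For $k=3$, this is how Theorem~\ref{thm:Lov} is applied in \cite{LSW24}. By Theorem~\ref{thm:cubic}, an argument that uses only criticality and minimum degree cannot give a lower bound beyond $n^{1/3+o(1)}$ for $f_{3,0}(n)$, or beyond $n^{2/5+o(1)}$ for $f_{k,0}(n)$ with $k$ fixed.\medskip

Theorems~\ref{thm:log}, \ref{thm:cubic} and \ref{thm:count} share one method. We turn an acyclic digraph into a graph whose deficiency depends only on the number of sources and sinks, using the familiar vertex splitting that derives Menger's theorem from K\H{o}nig's theorem. Criticality and stability then follow from statements about reachability. To obtain a large digraph with few sources and sinks, we glue many copies of a smaller digraph along the induced matchings of a Ruzsa--Szemer\'edi graph~\cite{RS78,AMS13}.

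The smaller digraphs used for Theorem~\ref{thm:cubic} are of known types. Goranci, Henzinger and Peng~\cite{GHP20} used directed grids to prove a quadratic lower bound for reachability-preserving minors. Forcing unique paths by directions in convex position is an idea of Hesse~\cite{Hes03} and of Coppersmith and Elkin~\cite{CE06}; see also Abboud and Bodwin~\cite{AB18}.

Section~\ref{sec:prelim} collects the results we quote and sets up the method. Theorems~\ref{thm:cubic} and \ref{thm:count} are proved in Section~\ref{sec:critical}, and Theorem~\ref{thm:log} in Section~\ref{sec:stable}. Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

A matching $M$ in a graph $\Gamma$ is \textit{induced} if every edge of $\Gamma$ with both ends covered by $M$ belongs to $M$. We need two constructions of graphs that decompose into large induced matchings. The first is due to Ruzsa and Szemer\'edi~\cite{RS78} and rests on a theorem of Behrend~\cite{Beh46}.

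\begin{theorem}[\cite{Beh46,RS78}]\label{thm:RS}
There is a constant $c$ such that, for all sufficiently large $N$, some bipartite graph with parts of sizes $2N$ and $3N$ is the edge-disjoint union of $N$ induced matchings, each with at least $Ne^{-c\sqrt{\log N}}$ edges.
\end{theorem}

Here the matchings are $\{(z+a,z+2a):a\in A\}$ for $z\in[N]$, where $A\subseteq[N]$ contains no three-term arithmetic progression. The second construction, of Alon, Moitra and Sudakov~\cite[Section~2.1]{AMS13}, gives nearly complete graphs.

\begin{theorem}[\cite{AMS13}]\label{thm:AMS}
For every $\varepsilon>0$ and all sufficiently large $N$, some graph on $N$ vertices with at most $\varepsilon N^2$ non-adjacent pairs is the edge-disjoint union of at most $N^{1+\varepsilon}$ induced matchings.
\end{theorem}

For each $\varepsilon$, the orders of the graphs in \cite{AMS13} form a geometric progression. The other values of $N$ follow by starting with a smaller $\varepsilon$ and passing to an induced subgraph, since those graphs have only $o(N^2)$ non-adjacent pairs. We also need small regular graphs of large girth.

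\begin{theorem}[\cite{ES63}]\label{thm:ES}
For all integers $\Delta,g\ge3$, there is a $\Delta$-regular graph of girth at least $g$ on at most $\Delta^g$ vertices.
\end{theorem}

Paths in digraphs are always directed. A vertex $u$ \textit{reaches} $v$ if there is a path from $u$ to $v$, possibly of length zero. A \textit{network} is an acyclic digraph $D$ whose vertices are partitioned into a nonempty set $S$ of \textit{sources}, a set $X$ of \textit{inner vertices} and a nonempty set $T$ of \textit{sinks}, such that every arc goes from $S$ to $X$, from $X$ to $X$, or from $X$ to $T$. Sources and sinks are called \textit{terminals}; they may be isolated.

For a network $D$, let $G(D)$ be the graph with vertex set $S\cup T\cup\{x^-,x^+:x\in X\}$ and the following edges, where we write $s^+:=s$ for $s\in S$ and $t^-:=t$ for $t\in T$:
\begin{enumerate}[label=(E\arabic*)]
\item $x^-x^+$ for every $x\in X$;
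\item $u^+v^-$ for every arc $uv$ of $D$;
\item all pairs within $S$ and all pairs within $T$;
\item $st$ for all $s\in S$ and $t\in T$ such that $s$ does not reach $t$.
\end{enumerate}
For $U\subseteq X$, define
\[I(U):=\{x^+:x\in U\}\cup\{x^-:x\in X\setminus U\}.\]
This set has $|X|$ vertices. The next observation is immediate from the definitions.

\begin{observation}\label{obs:cut}
Let $U\subseteq X$, $S'\subseteq S$ and $T'\subseteq T$. The set $S'\cup T'\cup I(U)$ spans no edge of type \textup{(E1)}. The edges of type \textup{(E2)} that it spans correspond exactly to the arcs from $S'\cup U$ to $T'\cup(X\setminus U)$.
\end{observation}

\begin{lemma}\label{lem:alpha}
Every network $D$ satisfies $\alpha(G(D))=|X|+1$ and $d(G(D))=|S|+|T|-2$.
\end{lemma}

\begin{proof}
For any source $s$, the set $\{s\}\cup I(X)$ is independent by Observation~\ref{obs:cut}. Suppose that $I$ is an independent set with at least $|X|+2$ vertices. The cliques $S$, $T$ and $\{x^-,x^+\}$ for $x\in X$ partition the vertex set, so $I$ contains exactly one vertex of each. Let $s\in S$ and $t\in T$ belong to $I$. By (E4), there is a path $s\,x_1\cdots x_j\,t$ in $D$. Since $s\in I$, we have $x_1^-\notin I$, and hence $x_1^+\in I$. Continuing along the path, we obtain $x_j^+\in I$. But $x_j^+$ is adjacent to $t$, a contradiction. The second statement follows because $G(D)$ has $2|X|+|S|+|T|$ vertices.
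\end{proof}

Thus inner vertices do not affect the deficiency. We now describe the networks that we use. An \textit{$(m,r)$-block} is a network with sources $s_1,\ldots,s_m$ and sinks $t_1,\ldots,t_m$ that is the union of $m$ arc-disjoint paths, called \textit{lines}, such that
\begin{enumerate}[label=(B\arabic*)]
\item the $i$th line goes from $s_i$ to $t_i$, and every inner vertex lies on exactly $r$ lines;
\item each line is the only path between its ends.
\end{enumerate}

All our blocks have the following form. Let $L\ge1$, and let $\pi_1,\ldots,\pi_r$ be permutations of a finite set $B$ such that $\pi_1(v),\ldots,\pi_r(v)$ are distinct for every $v\in B$. The \textit{layered network} $H(\pi_1,\ldots,\pi_r;L)$ has inner vertex set $B\times[L]$. For each $v\in B$ and $j\in[r]$, it has a source $s_{v,j}$, a sink $t_{v,j}$ and the line
\[s_{v,j}\to(v,1)\to(\pi_j(v),2)\to\cdots\to(\pi_j^{L-1}(v),L)\to t_{v,j},\]
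and it has no other arcs. These lines are arc-disjoint, and every inner vertex lies on exactly one line for each $j$. Hence a layered network is an $(r|B|,r)$-block whenever it satisfies (B2).

Let $H$ be an $(m,r)$-block. Let $\Gamma$ be a bipartite graph with parts $S$ and $T$ that is the edge-disjoint union of induced matchings $M_1,\ldots,M_p$, each with $m$ edges. Take disjoint copies $H_1,\ldots,H_p$ of $H$. For each $a\in[p]$ and $i\in[m]$, identify the source and the sink of the $i$th line of $H_a$ with the ends of the $i$th edge of $M_a$ in $S$ and in $T$, respectively. We denote the resulting network, with source set $S$ and sink set $T$, by $\Gamma*H$. Its \textit{lines} are the lines of the copies.

\begin{lemma}\label{lem:glue}
In $\Gamma*H$, each line is the only path between its ends.
\end{lemma}

\begin{proof}
Consider a line of $H_a$ with ends $s$ and $t$, so that $st\in M_a$. No path has a terminal as an internal vertex. Hence any path from $s$ to $t$ lies in a single copy $H_b$, and then $M_b$ covers both $s$ and $t$. Since $M_b$ is induced, $st\in M_b$, and so $b=a$. Now (B2) applies.
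\end{proof}

\section{Proofs of Theorem~\ref{thm:cubic} and Theorem~\ref{thm:count}}\label{sec:critical}

An arc $e$ of a network $D$ is \textit{essential} if there are a source $s$ and a sink $t$ such that $s$ reaches $t$ in $D$ but not in $D-e$. We start with a sufficient condition for $G(D)$ to be $\alpha$-critical.

\begin{lemma}\label{lem:critical}
If a network $D$ has an isolated source and all its arcs are essential, then $G(D)$ is $\alpha$-critical.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:alpha}, it suffices to find, for each edge of $G(D)$, a set of $|X|+2$ vertices that spans no other edge. We use Observation~\ref{obs:cut} in each of the four cases.

For an edge $x^-x^+$ of type (E1), let $U$ be the set of inner vertices that $x$ reaches, and let $s_0$ be an isolated source. Then $\{s_0\}\cup I(U)$ is independent and contains $x^+$. Since $D$ is acyclic, $x$ has no in-neighbor in $U\cup\{s_0\}$. So $\{s_0,x^-\}\cup I(U)$ spans only the edge $x^-x^+$.

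For an edge of type (E2) that comes from an arc $e$, choose a source $s$ and a sink $t$ such that $s$ reaches $t$ in $D$ but not in $D-e$. Then $s$ and $t$ are non-adjacent in $G(D)$. Let $U$ be the set of inner vertices that $s$ reaches in $D-e$. No arc other than $e$ goes from $\{s\}\cup U$ to $\{t\}\cup(X\setminus U)$, so $\{s,t\}\cup I(U)$ is as required.

For an edge of type (E3), take $\{s,s'\}\cup I(X)$ if its ends are sources $s,s'$, and $\{t,t'\}\cup I(\emptyset)$ if its ends are sinks $t,t'$.

For an edge $st$ of type (E4), take $\{s,t\}\cup I(U)$, where $U$ is the set of inner vertices that $s$ reaches in $D$.
\end{proof}

Next we construct blocks whose lines are long.

\begin{lemma}\label{lem:torus}
Let $L\ge2$ be an integer.
\begin{enumerate}[(i)]
\item There is a $(2L,2)$-block with $L^2$ inner vertices.
\item For every $r\ge3$, there is an $(r^5L^2,r)$-block with $r^4L^3$ inner vertices.
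\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we take a layered network and verify (B2). A path from $s_{v,j}$ to $t_{v,j}$ passes from $(v,1)$ to $(\pi_j^{L-1}(v),L)$ by applying permutations $\pi_{j_1},\ldots,\pi_{j_{L-1}}$ in turn. We must show that $j_i=j$ for all $i$.

For (i), let $B=\mathbb Z_L$, $\pi_1(v)=v$ and $\pi_2(v)=v+1$. The number of indices $i$ with $j_i=2$ lies between $0$ and $L-1$, and is congruent to $(j-1)(L-1)$ modulo $L$. Hence it is $0$ if $j=1$, and $L-1$ if $j=2$.

For (ii), let $h=r^2L$, $B=\mathbb Z_h^2$ and $\pi_j(v)=v+(j,j^2)$ for $j\in[r]$. Then
\[\sum_{i=1}^{L-1}j_i\equiv(L-1)j\quad\text{and}\quad\sum_{i=1}^{L-1}j_i^2\equiv(L-1)j^2\pmod h.\]
All four quantities lie between $0$ and $h-1$, so both congruences are equalities. It follows that $\sum_i(j_i-j)^2=0$, as required.
\end{proof}

We can now prove Theorem~\ref{thm:cubic}, whose statement we recall.

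\thmcubic*

\begin{proof}
Let $r=\delta-1$, $N=\floor{d/5}$ and $\mu=Ne^{-c\sqrt{\log N}}$, where $c$ is the constant in Theorem~\ref{thm:RS}. Let $H$ be the $(m,r)$-block from Lemma~\ref{lem:torus}, with $L$ maximum subject to $m\le\mu$. Then $H$ has $\Omega(\mu^{\gamma-1})$ inner vertices, where the implied constant depends only on $\delta$.

Take the graph from Theorem~\ref{thm:RS} and keep exactly $m$ edges of each of its $N$ matchings. These smaller matchings are induced in the resulting spanning subgraph $\Gamma$. Let $D$ be obtained from $\Gamma*H$ by adding $d+2-5N\ge2$ isolated sources, and let $G=G(D)$.

The network $D$ has $d+2$ terminals, so $d(G)=d$ by Lemma~\ref{lem:alpha}. Every arc of $D$ lies on a line, and is therefore essential by Lemma~\ref{lem:glue}. Thus $G$ is $\alpha$-critical by Lemma~\ref{lem:critical}.

Every inner vertex $x$ has in-degree and out-degree $r$, so $x^-$ and $x^+$ have degree $r+1=\delta$ in $G$. Every terminal has degree at least $2N-1>\delta$. An isolated source of $D$ is adjacent in $G$ to all other terminals. Moreover, each line $s\,x_1\cdots x_L\,t$ gives a path $s\,x_1^-x_1^+\cdots x_L^-x_L^+\,t$ in $G$. Hence $G$ is connected and has minimum degree $\delta$. Finally, $D$ contains $N$ copies of $H$ with disjoint sets of inner vertices, and so
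\[|V(G)|\ge2|X|=\Omega\left(N\mu^{\gamma-1}\right).\]
This is at least $d^\gamma e^{-c_\delta\sqrt{\log d}}$ for a suitable constant $c_\delta$.
\end{proof}

To obtain many graphs, we decide independently at each inner vertex outside the first layers whether the two lines through it should meet.

\thmcount*

\begin{proof}
Let $D$ be the network in the preceding proof for $\delta=3$, so that $|X|\ge d^{3-o(1)}$. Two lines of $D$ share at most one inner vertex. Indeed, two common inner vertices would occur in the same order on both lines, and exchanging the segments between them would contradict Lemma~\ref{lem:glue}.

Let $X_1$ be the union of the first layers of the copies of $H$, so that $|X_1|\le|X|/2$. For each set $Y$ with $X_1\subseteq Y\subseteq X$, define a network $D_Y$ on $S\cup Y\cup T$ by replacing every line of $D$ with the path through its vertices in $S\cup Y\cup T$, taken in the same order. Each new line has an inner vertex. Two lines with a common inner vertex belong to the same copy of $H$, and so have no other vertex in common. Hence the new lines are arc-disjoint, and every vertex of $Y$ lies on exactly two of them.

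Every arc of $D_Y$ expands to a segment of a line of $D$, so every path of $D_Y$ expands to a path of $D$. As the lines of $D$ are arc-disjoint, Lemma~\ref{lem:glue} implies that each new line is the only path between its ends in $D_Y$. Exactly as in the preceding proof, $G(D_Y)$ is a connected $\alpha$-critical graph of minimum degree three and deficiency $d$. Its terminals are precisely its vertices of degree greater than three.

We claim that $Y$ is determined by the graph $G(D_Y)$ together with the names of its terminals. Let $K=G(D_Y)-(S\cup T)$. The edges of type (E1) form the only perfect matching of $K$, since an alternating cycle would give a directed cycle in $D_Y$. The graph $K$ is bipartite, with the vertices $x^-$ on one side and the vertices $x^+$ on the other. Each of its components contains a neighbor of a source, and such a neighbor has the form $x^-$. So we can recover the ordered pairs $(x^-,x^+)$, and hence $D_Y$ up to the names of its inner vertices. Each line is then identified as the unique path between its ends. A vertex $x\in X$ belongs to $Y$ if and only if the two lines through $x$ in $D$ still meet in $D_Y$. This proves the claim.

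There are $(d+2)!$ ways to name the terminals. Therefore the graphs $G(D_Y)$ fall into at least $2^{|X|/2}/(d+2)!\ge2^{d^{3-o(1)}}$ isomorphism classes.
\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{sec:stable}

For stability we need many lines through each inner vertex, arranged so that no other inner vertex interferes with more than a few of them.

\begin{lemma}\label{lem:stable}
Let $\ell\ge0$, $k=2\ell+3$ and $r=5k+1$. Let $D$ be a network with $X\ne\emptyset$. Suppose that for every $x\in X$ there are distinct sources $s_1,\ldots,s_r$ and distinct sinks $t_1,\ldots,t_r$ such that
\begin{enumerate}[(i)]
\item for each $j\in[r]$, the source $s_j$ reaches $t_j$ in $D$ but not in $D-x$;
\item in $D-x$, every inner vertex reaches at most five of $t_1,\ldots,t_r$, and is reached by at most five of $s_1,\ldots,s_r$.
\end{enumerate}
Then $G(D)$ is $(k,\ell)$-stable.
\end{lemma}

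\begin{proof}
Let $Z$ be a set of $k$ vertices of $G(D)$. By Lemma~\ref{lem:alpha}, it suffices to find an independent set of size $|X|+1$ with at most $\ell$ vertices in $Z$. Let
\[P=\{y\in X:y^-\in Z\}\quad\text{and}\quad Q=\{y\in X:y^+\in Z\}.\]
Reversing all arcs of $D$ preserves the hypotheses. It also preserves $G(D)$, up to exchanging sources with sinks and $y^-$ with $y^+$ for all $y$. Since $|P|+|Q|\le2\ell+3$, we may therefore assume that $|Q|\le\ell+1$.

Suppose first that $Q=\emptyset$. As $|S|\ge r>k$, there is a source $s\notin Z$, and the independent set $\{s\}\cup I(X)$ avoids $Z$.

Now let $x\in Q$, and take the terminals $s_j,t_j$ given for $x$. Call an index $j\in[r]$ \textit{bad} if $s_j\in Z$, or $t_j\in Z$, or some vertex of $P\setminus\{x\}$ reaches $t_j$ in $D-x$. Each terminal in $Z$ accounts for at most one bad index, and by (ii) each vertex of $P\setminus\{x\}$ accounts for at most five. So at most $5k<r$ indices are bad. Fix an index $j$ that is not bad.

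Let $U$ be the set of inner vertices reached in $D-x$ by some vertex of $\{s_j\}\cup(P\setminus\{x\})$. By (i) and the choice of $j$, no vertex of $\{s_j\}\cup U$ reaches $t_j$ in $D-x$. Hence every arc of $D$ from $\{s_j\}\cup U$ to $\{t_j\}\cup(X\setminus U)$ has head $x$. Moreover, $s_j$ and $t_j$ are non-adjacent in $G(D)$ by (i). By Observation~\ref{obs:cut},
\[J:=\left(\{s_j,t_j\}\cup I(U)\right)\setminus\{x^-\}\]
is an independent set of size $|X|+1$. It contains no terminal of $Z$. It contains no vertex $y^-$ with $y\in P$, because $P\subseteq U\cup\{x\}$. It does not contain $x^+$, because $x\notin U$. Therefore $|J\cap Z|\le|Q|-1\le\ell$.
\end{proof}

We shall apply Lemma~\ref{lem:stable} to a network $\Gamma*H$. The next lemma provides condition (ii) within one copy of $H$.

\begin{lemma}\label{lem:girth}
For all integers $r\ge2$ and $L\ge1$, there is an $(m,r)$-block $H$ with $m\le r(2r)^{4L}$ and with $mL/r$ inner vertices that has the following property. For any distinct inner vertices $x$ and $y$, in $H-x$ the vertex $y$ reaches the sink of at most one line through $x$, and is reached by the source of at most one line through $x$.
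\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ES}, there is a $2r$-regular graph $F$ of girth at least $4L$ whose vertex set $B$ has size at most $(2r)^{4L}$. By Petersen's theorem, $F$ decomposes into $r$ two-factors. Orienting their cycles gives permutations $\pi_1,\ldots,\pi_r$ of $B$ such that, for every $v\in B$, the vertices $\pi_j(v)$ and $\pi_j^{-1}(v)$ for $j\in[r]$ are the $2r$ distinct neighbors of $v$. Let $H=H(\pi_1,\ldots,\pi_r;L)$ and $m=r|B|$.

Let $K$ be the undirected graph underlying the subdigraph of $H$ induced by the inner vertices. The map $(v,i)\mapsto v$ sends the neighbors of $(v,i)$ in $K$ to distinct neighbors of $v$ in $F$. So it sends a cycle of $K$ to a closed non-backtracking walk of the same length in $F$. It follows that $K$ has girth at least $4L$. A path of $H$ on inner vertices has at most $L-1$ arcs. Hence
\[\text{any four paths of $H$ on inner vertices together form a forest in $K$.}\tag{$*$}\]

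Two paths between the ends of a line have the same first inner vertex and the same last inner vertex, so they coincide by $(*)$. Thus $H$ is an $(m,r)$-block, and it has $|B|L=mL/r$ inner vertices.

Suppose that $y$ reaches, in $H-x$, the sinks of two lines through $x$. Let $z_1$ and $z_2$ be the last inner vertices of these lines. A sink of $H$ has only one in-neighbor, so $H-x$ contains paths from $y$ to $z_1$ and from $y$ to $z_2$. In particular, $z_1,z_2\ne x$. The segments of the two lines from $x$ to $z_1$ and from $x$ to $z_2$ leave $x$ through two distinct out-neighbors. In the undirected union of these four paths, the two out-neighbors remain connected after $x$ is deleted. So the union contains a cycle, contrary to $(*)$. The statement about sources follows in the same way with all arcs reversed.
\end{proof}

To obtain condition (ii) between different copies of $H$, we make the matchings nearly disjoint.

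\begin{lemma}\label{lem:matchings}
Let $N$ be sufficiently large, and let $m$ and $p$ be positive integers with $m\le N^{0.1}$ and $p\le N^2/(2m)$. Then there is a bipartite graph $\Gamma$ with parts $S$ and $T$ of size $N$ that is the edge-disjoint union of $p$ induced matchings of size $m$, any two of which have at most five common vertices in $S$ and at most five in $T$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:AMS} with $\varepsilon=0.01$ to obtain a graph on $2N$ vertices. Split its vertices into two sets $S$ and $T$ of size $N$, and keep only the edges between them. At least $0.96N^2$ edges remain, and they are partitioned into at most $(2N)^{1.01}$ induced matchings.

Discard every matching with fewer than $N^{0.9}$ edges. Independently for each remaining matching, order its edges uniformly at random and cut the list into \textit{pieces} of $m$ consecutive edges, discarding the fewer than $m$ edges left over. Each matching loses fewer than $N^{0.9}$ edges in these two steps, so $o(N^2)$ edges are lost in total. Hence the number of pieces is between $N^2/(2m)$ and $N^2$. Every piece is an induced matching.

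Two pieces of the same matching have no common vertex. Consider pieces $M$ and $M'$ of different matchings, and condition on $M$. Then $M'$ is a uniformly random set of $m$ edges of a matching of size at least $N^{0.9}$, in which at most $m$ edges meet $V(M)\cap S$. So the probability that $M$ and $M'$ have at least six common vertices in $S$ is at most
\[\binom m6\left(\frac m{N^{0.9}}\right)^6\le\left(\frac{m^2}{N^{0.9}}\right)^6\le N^{-4.2}.\]
The same bound holds for $T$. There are at most $N^4$ pairs of pieces, and $2N^4\cdot N^{-4.2}<1$. Thus, for some outcome, no two pieces have six common vertices in $S$ or in $T$. Let $\Gamma$ consist of the vertices of $S\cup T$ and the edges of any $p$ pieces.
\end{proof}

It remains to choose the parameters. We recall the statement to be proved.

\thmlog*

\begin{proof}
Let $k=2\ell+3$ and $r=5k+1$, and let $n$ be sufficiently large. Put
\[N=\ceil*{\sqrt{\frac{300\,r\log(2r)\,n}{\log n}}}\quad\text{and}\quad L=\floor*{\frac{\log N}{50\log(2r)}}.\]
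Since $N\ge n^{1/3}$, we have $L\ge\log n/(300\log(2r))$, and so $N^2L\ge rn$. Let $H$ be the $(m,r)$-block given by Lemma~\ref{lem:girth}, and let $b=mL/r$ be its number of inner vertices. Then $m\le rN^{0.08}\le N^{0.1}$ and $2b+k\le N$. Let $p$ be the largest integer with $2N+2pb\le n-k-1$. Then
\[1\le p\le\frac n{2b}=\frac{rn}{2mL}\le\frac{N^2}{2m}.\]
Let $\Gamma$ be given by Lemma~\ref{lem:matchings}, and let $D=\Gamma*H$.

We check the hypotheses of Lemma~\ref{lem:stable}. Let $x$ be an inner vertex of the copy $H_a$, and let $(s_1,t_1),\ldots,(s_r,t_r)$ be the ends of the lines through $x$. These pairs are distinct edges of the matching $M_a$, so the $2r$ terminals are distinct. Condition (i) holds by Lemma~\ref{lem:glue}. For condition (ii), let $y\ne x$ be an inner vertex. If $y$ belongs to $H_a$, then every path that starts or ends at $y$ lies in $H_a$, and Lemma~\ref{lem:girth} applies. If $y$ belongs to another copy $H_{a'}$, then every terminal that reaches $y$ or is reached by $y$ is covered by $M_{a'}$. By Lemma~\ref{lem:matchings}, this matching covers at most five of $s_1,\ldots,s_r$ and at most five of $t_1,\ldots,t_r$. Hence $G(D)$ is $(k,\ell)$-stable.

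The graph $G(D)$ has $2N+2pb$ vertices, and its independence number is $pb+1$ by Lemma~\ref{lem:alpha}. Let $n'=n-2N-2pb$. By the choice of $p$, we have $k+1\le n'\le k+2b\le N$. Let $G$ be the disjoint union of $G(D)$ and $K_{n'}$. Then $G$ is a $(k,\ell)$-stable graph on $n$ vertices, and
\[\frac n2-\alpha(G)=\left(N+pb+\frac{n'}2\right)-(pb+2)\le2N\le C_\ell\sqrt{\frac n{\log n}}\]
for a suitable constant $C_\ell$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

All our results are constructions, and we have not proved that any of them is best possible. For $\delta=3$, the exponent in Theorem~\ref{thm:cubic} is the limit of Lemma~\ref{lem:critical}. Indeed, a network with $d+2$ terminals in which all arcs are essential has $O(d^3)$ pairs of arcs with a common head, by an argument of Abboud and Bodwin~\cite{AB18}; see \cite[Section~3.2]{GHP20}. We conjecture that every connected $\alpha$-critical graph of deficiency $d$ and minimum degree at least three has $O(d^3)$ vertices. We do not know whether the exponent $5/2$ for $\delta\ge4$ can be raised.

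Theorem~\ref{thm:log} refutes the bound in Question~\ref{q:LSW} for $(k,\ell)=(3,0)$. All other pairs in that question satisfy $k\ge2\ell+4$, and for them it remains open. The graphs $G(D)$ cannot help there, since deleting $\ell+2$ pairs $\{x^-,x^+\}$ lowers the independence number by at least $\ell+1$. In view of Theorem~\ref{thm:allk}, a positive answer would give $f_{k,\ell}(n)=\Theta(\sqrt n)$ for these pairs. We conjecture that this holds for all $k\ge2\ell+4$, and that $f_{2\ell+3,\ell}(n)=\Theta(\sqrt{n/\log n})$.

\end{document}
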